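\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dom}{dom}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lc}{\mathcal A}
\newcommand{\cf}{\mathbf F}
\newcommand{\ce}{\mathbf K}
\newcommand{\wei}{\mathfrak h}
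\newcommand{\Wei}{\mathfrak H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\tI}{\tilde{\mathcal I}}
\newcommand{\tJ}{\tilde{\mathcal J}}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathfrak D}
\newcommand{\CC}{\mathcal C}
\newcommand{\ooo}{\mathcal O}

\title[Duality with vacuum]{Duality for barotropic, quantum and Korteweg fluids with arbitrary finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vorotnikov recently proved that the relaxed Brenier dual problem for the barotropic Euler, quantum Euler and Euler--Korteweg systems has a maximizer, with no duality gap, if the initial datum is continuous and free of vacuum. We remove both hypotheses, which solves an open problem from his paper. For the three models, a maximizer in finite Radon measures exists for every integrable datum of positive mass, and there is no gap. We also show that the relaxed value can be strictly smaller than the infimum of the time-integrated energy over weak solutions, even for smooth data. For every finite-energy datum, we identify this infimum with the value of the unrelaxed dual problem, for barotropic fluids in all dimensions and for quantum fluids in dimensions $d\ge2$. The corresponding identity fails for the physical solutions of the Euler--Korteweg system.
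\end{abstract}
\maketitle

\textbf{MSC [2020] 35Q35, 35Q31, 49N15, 76N10}

\section{Introduction}

Brenier \cite{B18} proposed to approach the Cauchy problem for an inviscid fluid by minimizing the time integral of the energy over its weak solutions. The dual of this problem is a concave maximization problem, and for the incompressible Euler equations he solved it for every $L^2$ datum. The theory was extended to other quadratic equations in \cite{V22}, and to energies generating an Orlicz space in \cite{V25}; see \cite{ASZ} for a related scheme. These existence results do not cover compressible fluids, whose energy is infinite outside a half-space and singular at vacuum.

Vorotnikov \cite{V26} placed the barotropic Euler, quantum Euler and Euler--Korteweg systems in a common duality framework. It involves four numbers: the infimum $\II$ of a weighted time integral of the energy over weak solutions, the infimum $\tI$ over subsolutions, and the respective dual values $\JJ$ and $\tJ$. His existence theorem \cite[Theorem 4.1]{V26} says that $\tJ$ is attained by finite Radon measures and equals $\tI$, provided that the datum is continuous and its density is strictly positive. Existence without these two hypotheses is posed as \cite[Open Problem B.1]{V26}. The theorem also leaves undecided whether the gap closes at the level of weak solutions. For the three fluid models, \cite{V26} obtains this only in the presence of a strong solution satisfying a matrix inequality.

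We prove the following, on any time interval and for every weight and pressure law allowed in \cite{V26}.
\begin{enumerate}
\item For the three models and every integrable datum of positive mass, $\tJ$ is attained by finite Radon measures, and $\tI=\tJ$ (Theorem \ref{t:ex}). The datum may be unbounded and discontinuous, and may contain vacuum. Among finite-energy data there is never a gap, and attainment fails in exactly one case: the zero datum, when the internal energy has infinite slope at the origin (Proposition \ref{p:zero}).
\item The equality $\II=\tI$ is false. It fails for smooth vacuum-free data, for each model and in each dimension (Theorem \ref{t:gap}).
\item The equality $\II=\JJ$ holds for every finite-energy datum, for barotropic fluids if $d\ge1$ and for quantum fluids if $d\ge2$ (Theorem \ref{t:full}). For Korteweg fluids, $\JJ$ can be strictly smaller than the infimum over physical solutions (Proposition \ref{p:kort}).
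\end{enumerate}
Since the data are discontinuous, our weak solutions are only required to have integrable energy, as in \cite{B18}, whereas those of \cite{V26} are continuous. As in both papers, no energy inequality is imposed. We do not settle whether $\JJ$ is attained, or whether $\II=\JJ$ for quantum fluids in one dimension.

The proof in \cite{V26}, which follows \cite{B18}, applies Fenchel--Rockafellar duality at the datum itself, and this is where the two hypotheses are needed. We show instead that the positivity constraint of the dual problem bounds the dual potentials in $L^\infty$, up to constants and a gauge. The datum can then be replaced by its mean in the coercivity estimate, and the mean contains no vacuum. The dual form of this bound (Lemma \ref{l:imp}) is in the spirit of the representation, by Cavalletti and Westdickenberg \cite{CW}, of the polar cone of monotone maps through positive semidefinite stresses.

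The third result passes through flows with a measure-valued Reynolds stress. These are close to the dissipative solutions of \cite{BFH,BT,ELW}. We construct them by a minimax argument with the entropy variable as a test function, an idea used by Eiter and Lasarzik \cite{EL}. The last step is convex integration, which goes back to De Lellis and Sz\'ekelyhidi \cite{DS}. For compressible and capillary fluids it has been applied to smooth data \cite{DFM} and to dense sets of data \cite{CVY,BM}; see \cite{Inc} for recent work on incompressible flows with a fixed $L^2$ datum. Here we must keep a rough datum fixed and lose almost no energy. The main obstacle is that the optimal stress may concentrate at $t=0$. We remove this concentration by averaging time-reversed flows over many dyadic scales (Lemma \ref{l:zig}).

Section \ref{s:fr} recalls the models, and Section \ref{s:du} sets up the dual problems for rough data. Sections \ref{s:ex}, \ref{s:gap} and \ref{s:full} contain the main results. The convex integration is carried out in Appendix \ref{a:ci}, and Appendix \ref{a:op} lists the remaining questions.

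\subsection*{Notation}
We put $\Omega=\R^d/\mathbb Z^d$ and $Q=[0,T]\times\Omega$. The pairings on $\Omega$ and on $Q$ are $(\cdot,\cdot)$ and $\la\cdot,\cdot\ra$. Integrable functions are identified with measures, $\|\cdot\|$ is the total variation, and $\|\cdot\|_p$ is the $L^p$ norm. Inequalities between symmetric matrices are meant in the L\"owner sense. The spatial mean of $f$ is $\bar f$, and $f^s:=e^{s\Delta}f$ for $s>0$. The weight $\wei:[0,T]\to(0,\infty)$ is smooth, and $\Wei(t):=\int_t^T\wei$.

\section{Basic framework}\label{s:fr}

The hypotheses and the models are those of \cite[Section 5]{V26}.

\begin{assumption}
The internal energy $U\in C([0,\infty))$ is smooth on $(0,\infty)$, with $U''>0$. The pressure $P(\rho)=\rho U'(\rho)-U(\rho)+U(0)$, $P(0)=0$, is continuous and convex, and $W:=U-\frac d2P$ is convex. After adding an affine function to $U$, we assume that $2W(\rho)\ge\rho$.
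\end{assumption}

Examples are $\rho\log\rho$ and $\rho^\gamma$, $1<\gamma\le1+\frac2d$, up to affine terms. The derivative $P'=\rho U''$ is positive and nondecreasing. Hence $P\to\infty$ and $U$ is superlinear. Also, $0\le dP\le2U$.

\begin{setting}
The state $v\in\R^N$ is $(q,\rho)$ in the barotropic case (B), $(q,G,\rho)$ in the quantum case (Q), and $(q,G,\xi,\rho)$ in the Korteweg case (K). Here $q,G\in\R^d$ and $\xi,\rho\in\R$. Let $\ooo=\{\rho>0\}$, $\dom\cf=\ooo\cup\{0\}$, and
\[
\cf(v)=\frac{v\otimes v}{\rho}+P(\rho)\sum_{i=1}^de_i\otimes e_i+(2W(\rho)-\rho)\,e_N\otimes e_N .
\]
Quotients by $\rho$ are set to zero at $v=0$. The Cauchy problem is
\be\label{e:pde}
\p_tv=L(\cf(v)),\qquad\lc v=0,\qquad v(0)=v_0,
\ee
where the operators are given as follows in terms of the blocks of a symmetric matrix $M$. In all cases $(LM)_\rho=-\di M_{q\rho}$.
\begin{itemize}
\item[(B)] $\lc=0$ and $(LM)_q=-\di M_{qq}$.
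\item[(Q)] $\lc v=\nabla\rho-G$, $(LM)_G=\nabla(LM)_\rho$, and
\[(LM)_q=-\di(M_{qq}+M_{GG})+\nabla\di M_{G\rho}.\]
\item[(K)] $\lc v=\nabla\xi-G$, $(LM)_G=\nabla(LM)_\xi$, and, for a fixed $\nu>1$,
\begin{align*}
(LM)_q&=-\di(M_{qq}+M_{GG})-(\nu-1)\nabla(M_{\xi\xi}+\tr M_{GG})+\nu\nabla\di M_{G\xi},\\
(LM)_\xi&=-\nu\di M_{q\xi}+(\nu-1)\tr M_{qG}.
\end{align*}
\end{itemize}
\end{setting}

In case (K), solutions with $\xi=\rho^\nu$ correspond to the Euler--Korteweg system with capillarity $\nu^2\rho^{2\nu-3}$. We call them \emph{physical}.

In all cases $\lc L=0$, and $L$ annihilates constant diagonal matrices. The function $\cf$ is positive semidefinite and L\"owner convex. Writing $v=(y,\rho)$, the energy (called entropy in \cite{V26}) is
\[
\ce(v)=\tfrac12\tr\cf(v)=\frac{|y|^2}{2\rho}+U(\rho),
\]
with $\ce=+\infty$ outside $\dom\cf$. It is lower semicontinuous, superlinear, and strictly convex on $\dom\cf$. Consequently, the sublevel sets of $\int\ce$ are weakly compact in $L^1$. Any condition on $\cf(v)$ is understood to include $v\in\dom\cf$.

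A \emph{datum} is a function $v_0\in L^1(\Omega;\R^N)$ with $\lc v_0=0$ and $\rho_0\ge0$. Its mass is $m=\bar\rho_0$, and its energy is $K_0=\int_\Omega\ce(v_0)\in[0,\infty]$.

\begin{definition}[Subsolutions and weak solutions]
A pair $(v,M)\in L^1(Q)$ with $\cf(v)\le M$ a.e.\ is a \emph{subsolution} if
\[
\ell(v,M;a,w):=(v_0,a(0))+\la v,\p_ta+\lc^*w\ra+\la M,L^*a\ra
\]
vanishes for all \emph{test pairs}, that is, for all smooth $(a,w)$ on $Q$ with $a(T)=0$. Its \emph{cost} is $\frac12\la\wei,\tr M\ra$. If $M=\cf(v)$, then $v$ is a \emph{weak solution}. The infima of the cost over weak solutions and over subsolutions are $\II(v_0)$ and $\tI(v_0)$.
\end{definition}

Subsolutions conserve $\bar\rho$ and $\bar q$. The \emph{boost} of $v$ by $c\in\R^d$ is obtained from $v(t,x-ct)$ on replacing $q$ by $q+\rho c$. A direct substitution, using $\lc v=0$, shows that it turns a weak solution into a weak solution with initial momentum $q_0+\rho_0c$. The cost increases by
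\be\label{e:boost}
\Wei(0)\big(c\cdot\bar q_0+\tfrac12m|c|^2\big).
\ee

\section{Duality}\label{s:du}

The unrelaxed dual problem is
\be\label{e:J}
\JJ(v_0)=\sup_{(a,w)}\ \inf_{z:\ \cf(z)\in L^1(Q)}\big[\la\wei,\ce(z)\ra+\ell(z,\cf(z);a,w)\big],
\ee
where the supremum is over test pairs. Clearly $\JJ\le\II$.

The relaxed dual problem of \cite{V26} is posed on pairs $(E,B)$ of finite Radon measures on $Q$, with values in vectors and in symmetric matrices. We call such a pair \emph{admissible} if $\wei I+2B\ge0$ and
\be\label{e:con}
\la\p_t\Psi,B\ra+\la L\Psi,E\ra=0\quad\text{for all smooth symmetric $\Psi$ with }\Psi(0)=0.
\ee
For continuous $v_0$, the problem is to maximize
\be\label{e:old}
-\la v_0,E\ra+\KK(E,B),\qquad\KK(E,B):=\inf_{\cf(z)\le M}\big[\la z,E\ra+\tfrac12\la M,\wei I+2B\ra\big],
\ee
over admissible pairs. The infimum is over pairs $(z,M)$ continuous on $Q$, so $\KK$ is weakly-$*$ upper semicontinuous. We first have to give a meaning to $\la v_0,E\ra$ for $v_0\in L^1$.

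To an $\R^N$-valued distribution $a$ on $\Omega$ we associate the \emph{reduced potential}
\[
\hat a=\begin{cases}(\eta,\theta):=(a_q,a_\rho)&\text{in case (B)},\\
(\eta,0,\theta):=(a_q,0,a_\rho-\di a_G)&\text{in case (Q)},\\
(\eta,0,\chi,\theta):=(a_q,0,a_\xi-\di a_G,a_\rho)&\text{in case (K)}.\end{cases}
\]
If $\lc z=0$ and one of $z$, $a$ is smooth, then $(z,a)=(z,\hat a)$. Put $A=I+\nabla\eta+(\nabla\eta)^\top$ and, in case (K), $f=1+2(\nu-1)\di\eta$. In the three cases, $I+2L^*a$ equals
\be\label{e:mat}
\begin{gathered}
\begin{pmatrix}A&\nabla\theta\\ *&1\end{pmatrix},\qquad
\begin{pmatrix}A&0&\nabla\theta\\ *&A&\nabla\di\eta\\ *&*&1\end{pmatrix},\\
\begin{pmatrix}A&(\nu-1)\chi I&\nu\nabla\chi&\nabla\theta\\ *&A+(f-1)I&\nu\nabla\di\eta&0\\ *&*&f&0\\ *&*&*&1\end{pmatrix},
\end{gathered}
\ee
where the stars are filled in by symmetry. We call $z\in L^1(\Omega;\R^N)$ \emph{neutral} if $\lc z=0$ and the $q$- and $\rho$-components of $z$ have mean zero.

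\begin{lemma}[Bounded potentials]\label{l:bd}
There is a constant $C_*$, depending only on $d$ and $\nu$, with the following property. If a distribution $a$ satisfies $I+2L^*a\ge0$, then $\hat a\in L^\infty$ and
\[
\|\hat a-(\bar\eta,0,\dots,0,\bar\theta)\|_\infty\le C_*.
\]
In particular, $|(z,\hat a)|\le C_*\|z\|_1$ for all neutral $z$.
\end{lemma}

\begin{proof}
Mollification preserves the hypothesis and the means, so we may take $a$ smooth. Since $A\ge0$ and $\eta$ is periodic, the vector $b=\eta(x)-\eta(x')$ satisfies $b\cdot r\ge-\frac12|r|^2$ for all $r\in x-x'+\mathbb Z^d$. If $b\ne0$, choose $r$ within distance $\frac12\sqrt d$ of $-\sqrt d\,b/|b|$. This gives $\frac12\sqrt d\,|b|\le\frac98d$, which bounds the oscillation of $\eta$.

The function $A_{ii}=1+2\p_i\eta_i\ge0$ has integral $1$ along \emph{every} closed coordinate line in the direction $e_i$. Hence any smooth $g$ satisfies
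\be\label{e:osc}
|\p_ig|^2\le C(A_{ii}+1)\ \text{ for all }i\quad\Longrightarrow\quad\max g-\min g\le d\sqrt{2C}.
\ee
The principal minor of \eqref{e:mat} in the variables $(q_i,\rho)$ gives $|\p_i\theta|^2\le A_{ii}$. This bounds the oscillation of $\theta$, and settles cases (B) and (Q).

In case (K) we have $f\ge0$ and $\bar f=1$. The minor in $(G_i,\xi)$ gives $|\p_if|^2\le4(A_{ii}+f)f$, so
\[
|\p_i\log(1+f)|^2\le4(A_{ii}+1).
\]
Since $\min f\le1$, \eqref{e:osc} yields $f\le2e^{3d}$. The minor in $(q_i,\xi)$ gives $|\p_i\chi|^2\le fA_{ii}$, so \eqref{e:osc} bounds the oscillation of $\chi$. Finally, evaluate the quadratic form of \eqref{e:mat} at $(e_1,\pm e_1,0,0)$ and integrate over $\Omega$. This gives
\be\label{e:chi}
(\nu-1)|\bar\chi|\le1,
\ee
and the proof is complete.
\end{proof}

\begin{lemma}[Impulses]\label{l:imp}
For every neutral $z$ there is a matrix measure $M\ge0$ on $\Omega$ with $LM=z$ and $\|\tr M\|\le2C_*\|z\|_1$. In particular, every $g\in L^1(\Omega;\R^d)$ of mean zero equals $-\di R$ for a measure $R\ge0$ with $\|\tr R\|\le2C_*\|g\|_1$.
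\end{lemma}

\begin{proof}
Let $r=2C_*\|z\|_1$. The set $\{LM:M\ge0,\ \|\tr M\|\le r\}$ is convex and weakly-$*$ compact in the space of distributions. If it does not contain $z$, separation gives a smooth $a$ with $(z,a)<-r\lambda$, where $\lambda$ is the least nonnegative number such that $\lambda I+L^*a\ge0$. Apply Lemma \ref{l:bd} to $a/(2\lambda')$ and let $\lambda'\downarrow\lambda$. We get $|(z,a)|\le r\lambda$, a contradiction. For the last claim, use case (B) with $z=(g,0)$, and take $R=M_{qq}$.
\end{proof}

Let $(E,B)$ be admissible, and define its \emph{potential} by $a(t)=-E((t,T]\times\cdot)$. Taking $\Psi=\int_0^t\Theta$ in \eqref{e:con} and using Fubini's theorem, we find $\la\Theta,B\ra=\int_0^T(L\Theta,a)\,dt$. Since $a$ is right-continuous, it follows that
\be\label{e:S}
\wei I+2B=S(t)\,dt,\qquad S(t):=\wei(t)I+2L^*a(t)\ge0\quad\text{for every }t\in[0,T).
\ee
Moreover, $\|\tr S(t)\|=N\wei(t)$, because $LI=0$. By Lemma \ref{l:bd}, $\hat a(0)\in L^\infty$, and
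\be\label{e:neu}
|(z,\hat a(0))|\le C_*\wei(0)\|z\|_1\quad\text{for neutral }z.
\ee

\begin{definition}[Relaxed dual problem]
An admissible pair is \emph{normalized} if $|E|(\{0\}\times\Omega)=0$. For any datum $v_0$ we set
\be\label{e:tJ}
\tJ(v_0)=\sup_{(E,B)\text{ normalized}}\DD(v_0;E,B),\qquad\DD(v_0;E,B):=(v_0,\hat a(0))+\KK(E,B).
\ee
\end{definition}

For normalized pairs, $(v_0,\hat a(0))=-\lim_{s\to0}\la v_0^s,E\ra$. Thus $\DD$ is the extension of \eqref{e:old} to rough data by continuity in $L^1$. The next lemma shows that the normalization costs nothing.

\begin{lemma}\label{l:atom}
Let $(E,B)$ be admissible, and let $E'$ be the restriction of $E$ to $\{t>0\}$. Then $(E',B)$ is a normalized admissible pair, and
\[
-\la z_0,E\ra+\KK(E,B)\le\DD(z_0;E',B)\quad\text{for every continuous datum $z_0$ with values in }\dom\cf.
\]
\end{lemma}

\begin{proof}
Condition \eqref{e:con} does not involve $E-E'$, since $\Psi(0)=0$. Both sides of the inequality are continuous under $z_0\mapsto z_0+\delta e_N$, so we may assume that $z_0$ takes values in $\ooo$. Given continuous $(z,M)$ with $\cf(z)\le M$, test $\KK(E,B)$ with
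\[
\beta\,(z_0,\cf(z_0))+(1-\beta)(z,M),\qquad\beta(t)=(1-t/\tau)_+ ,
\]
and let $\tau\to0$. By \eqref{e:S}, $B$ does not charge $\{t=0\}$. Hence
\[
\KK(E,B)\le\la z_0,E-E'\ra+\la z,E'\ra+\tfrac12\la M,\wei I+2B\ra .
\]
It remains to take the infimum over $(z,M)$.
\end{proof}

So for continuous data, with or without vacuum, $\tJ$ is the value defined in \cite{V26}, and each maximizer of \eqref{e:tJ} maximizes \eqref{e:old}.

\section{Existence and absence of a duality gap}\label{s:ex}

\begin{theorem}[Existence and absence of a duality gap for arbitrary data]\label{t:ex}
Consider any of the models {\rm(B)}, {\rm(Q)}, {\rm(K)}, with $d\ge1$. For every datum $v_0\in L^1$ of mass $m>0$, problem \eqref{e:tJ} has a maximizer $(E,B)$ in finite Radon measures, and
\[
0\le\tI(v_0)=\tJ(v_0)<\infty .
\]
Every maximizer satisfies
\be\label{e:Eb}
\tfrac m2\|E\|\le C_*\wei(0)\|v_0-\bar v_0\|_1+N\Wei(0)\Lambda,\qquad\Lambda:=\max_{|z-\bar v_0|\le m/2}\ce(z).
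\ee
If $v_1$ is another datum with the same mass and total momentum, then
\be\label{e:lip}
|\tJ(v_0)-\tJ(v_1)|\le C_*\wei(0)\|v_0-v_1\|_1 .
\ee
\end{theorem}

\begin{proof}
\emph{Step 1: coercivity.} Let $(E,B)$ be normalized. Test $\KK$ with $M=2\Lambda I$ and $z=\bar v_0+\frac m2\varphi$, where $\varphi$ is continuous and $|\varphi|\le1$. Minimizing over $\varphi$ and using \eqref{e:S}, we obtain
\[
\KK(E,B)\le-(\bar v_0,\hat a(0))-\tfrac m2\|E\|+N\Wei(0)\Lambda .
\]
The function $v_0-\bar v_0$ is neutral, because gradients have mean zero. By \eqref{e:neu},
\[
\DD(v_0;E,B)\le C_*\wei(0)\|v_0-\bar v_0\|_1+N\Wei(0)\Lambda-\tfrac m2\|E\| .
\]
Since $\DD(v_0;0,0)\ge0$, we get $0\le\tJ(v_0)<\infty$, and \eqref{e:Eb} holds for every pair with $\DD\ge0$. Estimate \eqref{e:lip} follows from \eqref{e:neu}.

\emph{Step 2: attainment.} Take a maximizing sequence $(E_k,B_k)$ with $\DD\ge0$, and let $a_k$ be the potentials. The measures are bounded by Step 1 and \eqref{e:S}. The means of $\eta_k(0)$ and $\theta_k(0)$ are bounded by $\|E_k\|$, so Lemma \ref{l:bd} bounds $\hat a_k(0)$ in $L^\infty$. Along a subsequence, $(E_k,B_k)$ converges weakly-$*$ to an admissible pair $(E,B)$, and $\hat a_k(0)$ converges weakly-$*$ in $L^\infty$ to some $b$. Thus
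\[
\tJ(v_0)\le(v_0,b)+\KK(E,B).
\]
The measure $E$ may charge $\{t=0\}$, so $b$ need not be the initial value of its reduced potential. However, $v_0^s$ is a smooth datum with values in $\ooo$, and $(v_0^s,b)=-\lim_k\la v_0^s,E_k\ra=-\la v_0^s,E\ra$. Lemma \ref{l:atom} gives
\[
(v_0^s,b)+\KK(E,B)\le\DD(v_0^s;E',B).
\]
Letting $s\to0$, we conclude that $(E',B)$ is a maximizer.

\emph{Step 3: $\tJ\le\tI$.} Let $(v,M)$ be a subsolution and $(E,B)$ a normalized pair. The function $v^s(t)=v_0^s+\int_0^tLM^s$ is continuous on $Q$. Its density is bounded below by a positive constant, since the mass is conserved and the heat kernel is positive. By Jensen's inequality, $\cf(v^s)\le M^s$ for a.e.\ $t$. Testing $\KK$ with $(v^s,\cf(v^s))$, we find
\be\label{e:wd}
\KK(E,B)\le\la v^s,E\ra+\tfrac12\int_0^T(M^s,S)\,dt=\la v_0^s,E\ra+\tfrac12\la\wei,\tr M\ra .
\ee
Here we used $\la v^s-v_0^s,E\ra=-\int_0^T(LM^s,a)\,dt$. Now let $s\to0$.

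\emph{Step 4: $\tI\le\tJ$.} For a smooth datum $z_0$ with values in $\ooo$ this is contained in \cite[Theorem 4.1]{V26}, and we recall the reason. On continuous pairs $(z,M)$, extend the cost by $+\infty$ outside $\{\cf(z)\le M\}$. This convex functional is finite and continuous at $(z_0,CI)$ for large $C$. That point lies in the affine space $\{(z_0+L\Psi,\p_t\Psi):\Psi\text{ smooth},\ \Psi(0)=0\}$. By Fenchel--Rockafellar duality, the infimum over this space equals the supremum of \eqref{e:old}. By Lemma \ref{l:atom}, that supremum is $\tJ(z_0)$.

Now let $v_0$ be arbitrary, and let $\eps>0$ be small. Choose $s_0>s_1>\dots\to0$ such that $\|v_0^s-v_0\|_1\le\eps2^{-k}$ for $s\le s_k$, and put $z_k=v_0^{s_k}$. Apply Lemma \ref{l:imp} to the neutral function $v_0^{s_k-s_{k+1}}-v_0$, and then apply $e^{s_{k+1}\Delta}$. This gives smooth $M_k\ge0$ with
\[
LM_k=z_k-z_{k+1},\qquad\|\tr M_k\|_1\le2C_*\eps2^{-k}.
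\]
Choose $0<\tau_k\le\eps2^{-k}$ so small that $\tau_k\cf(z_k)$ and $\tau_k\cf(z_{k+1})$ are at most $\eps2^{-k}I$. Put $t_k=\sum_{j\ge k}\tau_j$. On $[t_{k+1},t_k]$, let $v$ pass affinely from $z_{k+1}$ to $z_k$, and let
\[
M=\tau_k^{-1}(M_k+\eps2^{-k}I).
\]
Then $\p_tv=LM$, and $\cf(v)\le M$ by convexity. Also, $v(t)\to v_0$ in $L^1$ as $t\to0$, and the cost on $[0,t_0]$ is $O(\eps)$.

For $t\ge t_0$, continue with the time shift of a subsolution that has datum $z_0$ and cost at most $\tJ(z_0)+\eps$. Since $t_0\le2\eps$, the shift multiplies the cost by at most $1+O(\eps)$. By \eqref{e:lip}, the total cost is at most $\tJ(v_0)+O(\eps)$.
\end{proof}

The only finite-energy datum not covered by the theorem is $v_0=0$.

\begin{proposition}[Total vacuum]\label{p:zero}
We have $\tI(0)=\tJ(0)=\Wei(0)U(0)$. The value $\tJ(0)$ is attained if and only if $U'(0+)>-\infty$.
\end{proposition}

\begin{proof}
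Conservation of mass forces $v=0$ for every subsolution, so $\tI(0)=\Wei(0)U(0)$. For $\delta\ge0$ the matrix $\cf(\delta e_N)$ is diagonal, so $\la\cf(\delta e_N),B\ra=0$ for admissible pairs. Hence
\[
\KK(E,B)\le\delta\|E\|+\Wei(0)U(\delta).
\]
It follows that $\KK(E,B)\le\Wei(0)U(0)$, with strict inequality if $U'(0+)=-\infty$. On the other hand, the pair $(\lambda\wei e_N,0)$ is admissible, and it gives the value $\Wei(0)\min_{\rho\ge0}(U(\rho)+\lambda\rho)$. This tends to $\Wei(0)U(0)$ as $\lambda\to\infty$, and equals it when $\lambda\ge-U'(0+)$.
\end{proof}

\begin{remark}
Theorem \ref{t:ex} does not extend to the whole abstract setting of \cite[Theorem 4.1]{V26}, so some use of the structure of $L$ is necessary. Take a scalar state, $L=0$, $\lc=0$ and $\cf(\rho)=2(\rho\log\rho+1)$. Let $\rho_0\ge0$ be continuous, of positive mass, and zero on a nonempty open set. Then $\tI=\Wei(0)K_0$, and \eqref{e:con} forces $B=0$. Test $\KK$ with $z=\rho_0+\delta\varphi$, where $\varphi\ge0$ is supported in the vacuum and $\bar\varphi=1$. This bounds \eqref{e:old} by $\Wei(0)(K_0+\delta\log\delta)+O(\delta)$. So no pair reaches the value $\tI$.
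\end{remark}

\section{Two genuine gaps}\label{s:gap}

One may hope to improve Theorem \ref{t:ex} to $\II=\tJ$, which holds for Burgers' equation \cite[Section 6]{V26}. This is impossible. In this section, $v_*$ is the constant state with $\rho=m>0$ and $q=0$, and with $G=0$ and $\xi=m^\nu$ when these variables are present.

\begin{theorem}[Relaxation gap]\label{t:gap}
For each of the three models, and for all $d$, $T$ and $\wei$, there is a smooth datum $v_0$ of constant positive density such that $\tI(v_0)<\II(v_0)$. In case {\rm(K)} it satisfies $\xi_0=\rho_0^\nu$. If $d\ge2$, it can be chosen to be a steady solution.
\end{theorem}

\begin{proof}
Fix $m>0$. In case (K), take $m$ so small that $(\nu-1)m^{\nu-1}\Wei<\wei$ on $[0,T]$. Fix a smooth $g\not\equiv0$ with $\bar g=0$, and consider the data
\[
v_{0,c}=v_*+m(c+g)e_1,\qquad c\ge0 .
\]
If $d\ge2$ and $g=g(x_2)$, these are steady shear flows.

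We first bound $\II$ from below. In \eqref{e:J} take $w=0$ and $a=\Wei\,(\nabla\ce(v_*)+\sigma ge_1)$, with $\sigma>0$ small. By \eqref{e:mat} and the choice of $m$, we have $\wei I+2L^*a\ge\eps I$, with $\eps>0$ independent of $\sigma$. So for each $(t,x)$, the function
\[
\Gamma(z)=z\cdot\p_ta+\tfrac12\cf(z):(\wei I+2L^*a)
\]
is the sum of $\eps\ce$ and a convex function. At $\sigma=0$ we have $\nabla\Gamma(v_*)=0$. Indeed, $\cf(z):L^*a$ is then zero in cases (B) and (Q), and a multiple of $q\cdot G/\rho$ in case (K). Since $\ce$ is convex and $\nabla^2\ce(v_*)>0$, there is $\eps'>0$ such that, for small $\sigma$ and all $z\in\dom\cf$,
\[
\Gamma(z)-\Gamma(v_*)\ge-C\sigma|z-v_*|+\eps'\min\{|z-v_*|,|z-v_*|^2\}\ge-C'\sigma^2 .
\]
Integrating and using $L\cf(v_*)=0$, we get
\[
\JJ(v_{0,0})\ge\Wei(0)\ce(v_*)+\sigma m\Wei(0)\|g\|_2^2-C'T\sigma^2 .
\]
By \eqref{e:boost} and $\II\ge\JJ$, there is $\delta>0$, independent of $c$, such that
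\be\label{e:low}
\II(v_{0,c})\ge\Wei(0)\big(\ce(v_*)+\tfrac12mc^2\big)+\delta .
\ee

Next we bound $\tI$ from above for large $c$. Define a travelling profile $v$ by
\[
\rho=m\big(1+c^{-1}g(x-cte_1)\big),\qquad q=c\rho e_1,
\]
with $G=\nabla\rho$ in case (Q), and with $G=0$, $\xi=m^\nu$ in case (K). All components of $\p_tv-L\cf(v)$ vanish, except for the $q$-component, which is $\di Y$. In the three cases, $Y$ equals
\[
P(\rho)I,\qquad(P(\rho)-\Delta\rho)I+\frac{\nabla\rho\otimes\nabla\rho}\rho,\qquad\Big(P(\rho)+(\nu-1)\frac{m^{2\nu}}\rho\Big)I .
\]
In each case there is a constant $\lambda$ such that $0\le\lambda I-Y\le Cc^{-1}I$. Adding $\lambda I-Y$ to the $qq$-block of $\cf(v)$ gives a subsolution with datum $v(0)$. Its cost is $\Wei(0)(\ce(v_*)+\frac12mc^2)+O(1/c)$.

The data $v(0)$ and $v_{0,c}$ have the same mass and the same momentum $q$, and $\|v(0)-v_{0,c}\|_1=O(1/c)$. By Theorem \ref{t:ex},
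\[
\tI(v_{0,c})\le\Wei(0)\big(\ce(v_*)+\tfrac12mc^2\big)+O(1/c).
\]
Comparison with \eqref{e:low} proves the theorem.
\end{proof}

\begin{remark}
The theorem also holds with the definitions of \cite{V26}. Restricting to continuous functions can only increase $\II$, and it does not change $\tI=\tJ$ for these data. The gap arises because subsolutions may have a mass flux $M_{q\rho}$ different from $q$, which destroys Galilean invariance.
\end{remark}

The remaining candidate for a full duality theorem is $\II=\JJ$. For Korteweg fluids there is an obstruction, since the dual problem does not retain the relation $\xi=\rho^\nu$.

\begin{proposition}[Korteweg gap]\label{p:kort}
In case {\rm(K)}, let $(\nu-1)m^{\nu-1}\Wei(0)>\wei(0)$. The least cost of a physical weak solution with datum $v_*$ is $\Wei(0)\ce(v_*)$, whereas $\JJ(v_*)<\Wei(0)\ce(v_*)$.
\end{proposition}

\begin{proof}
The constant $v_*$ is a physical solution, and every physical solution satisfies $\ce(v)\ge\frac12\rho^{2\nu-1}+U(\rho)$. So the first claim follows from Jensen's inequality.

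If the infimum in \eqref{e:J} is finite, the $(q,G)$-block of $\wei I+2L^*a$ is positive semidefinite on $Q$. As in \eqref{e:chi}, this gives $(\nu-1)\bar\chi(0)\le\wei(0)$. Test the infimum with the constant state obtained from $v_*$ by decreasing $\xi$ by $\sigma>0$. We obtain
\[
\JJ(v_*)\le\frac{\sigma\wei(0)}{\nu-1}+\Wei(0)\Big(\ce(v_*)-\sigma m^{\nu-1}+\frac{\sigma^2}{2m}\Big),
\]
and it suffices to take $\sigma$ small.
\end{proof}

\section{Absence of a duality gap for weak solutions}\label{s:full}

\begin{theorem}[Full duality]\label{t:full}
Consider model {\rm(B)} with $d\ge1$, or model {\rm(Q)} with $d\ge2$. For every datum of finite energy $K_0$,
\[
\II(v_0)=\JJ(v_0)\le\Wei(0)K_0 .
\]
\end{theorem}

Throughout this section $K_0<\infty$. We put $\kappa=0$ in case (B) and $\kappa=1$ in case (Q), and
\[
\Phi(v)=\frac{q\otimes q+\kappa\,G\otimes G}{\rho}+P(\rho)I,\qquad\text{so that}\quad\ce(v)=\tfrac12\tr\Phi(v)+W(\rho).
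\]
Let $\mathcal S$ be the convex set of pairs $(v,\Sigma)$, where $\ce(v)\in L^1(Q)$ and $\Sigma\ge\Phi(v)$ is a finite symmetric $d\times d$ matrix measure on $Q$. The \emph{cost} of such a pair is
\[
\CC_\wei(v,\Sigma)=\la\wei,\tfrac12\tr\Sigma+W(\rho)\ra .
\]

\begin{definition}[Reynolds flows]
A pair $(v,\Sigma)\in\mathcal S$ is a \emph{Reynolds flow} if
\[
\ell_0(v,\Sigma;a,w):=(v_0,a(0))+\la v,\p_ta+\lc^*w\ra+\la\nabla\eta,\Sigma\ra+\la q,\nabla\theta\ra+\kappa\la G,\nabla\di\eta\ra
\]
vanishes for all test pairs. It is \emph{strict} if $\Sigma\in L^1(Q)$ and if, on $(0,T)\times\Omega$, the pair is smooth and satisfies $\rho>0$ and $\Sigma>\Phi(v)$.
\end{definition}

The condition $\ell_0=0$ is the weak form of
\be\label{e:rey}
\p_t\rho+\di q=0,\qquad\p_tq+\di\Sigma=\kappa\nabla\Delta\rho,\qquad\lc v=0,\qquad v(0)=v_0 .
\ee
We have $\ell_0(v,\Phi(v);\cdot)=\ell(v,\cf(v);\cdot)$. So weak solutions are exactly the Reynolds flows with $\Sigma=\Phi(v)$, and the two notions of cost agree for them. Boosts act on Reynolds flows as well, with $\Sigma$ replaced by the translate of $\Sigma+c\otimes q+q\otimes c+\rho\,c\otimes c$. They change the cost by \eqref{e:boost}.

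\begin{lemma}\label{l:en}
For every weight, $\JJ(v_0)\le\Wei(0)K_0$.
\end{lemma}

\begin{proof}
Fix a test pair. The functions $u=\eta/\Wei$ and $\zeta=\theta/\Wei$ are smooth on $Q$. For $t<T$ put
\[
g(t)=\max\Big\{(z,\hat a(t))-\Wei(t)\int_\Omega\ce(z):\ z\in L^1(\Omega),\ \lc z=0\Big\}.
\]
By superlinearity and strict convexity, there is a unique maximizer $z(t)$, and its energy is bounded uniformly in $t$. By uniqueness, $z(t)$ is weakly continuous in $t$, so it defines a function on $Q$ with $\cf(z)\in L^1$. The function $g$ is Lipschitz, $g(T-)=0$, and at points of differentiability
\[
g'=(z,\p_t\hat a)+\wei\int_\Omega\ce(z).
\]

We claim that $(\cf(z(t)),L^*a(t))=0$. Fix $t$. The momentum of $z(t)$ is $\rho u$, and its density $\rho$ maximizes
\[
\int_\Omega\Big[\rho\,\phi-U(\rho)-\kappa\frac{|\nabla\rho|^2}{2\rho}\Big],\qquad\phi:=\zeta+\tfrac12|u|^2 .
\]
For small $|\sigma|$, let $X=\mathrm{id}+\sigma u$ and $j=\det DX$. At the push-forward of $\rho$ by $X$, this functional takes the value
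\[
\int_\Omega\Big[\rho\,\phi\circ X-jU(\rho/j)-\frac\kappa{2\rho}\big|DX^{-\top}(\nabla\rho-\rho\nabla\log j)\big|^2\Big].
\]
We may differentiate in $\sigma$ under the integral. Indeed, $\rho U'\le(1+\frac2d)U$, and hence $P(2\rho)\le\frac2dU(2\rho)\le CU(\rho)$. At $\sigma=0$ we obtain
\[
\int_\Omega\Big[\rho u\cdot\nabla\phi+P(\rho)\di u+\kappa\frac{\nabla\rho\otimes\nabla\rho}\rho:\nabla u+\kappa\nabla\rho\cdot\nabla\di u\Big]=0 .
\]
The left-hand side is $(\cf(z),L^*a)/\Wei$, which proves the claim.

Thus the bracket in \eqref{e:J}, evaluated at $z$, equals $(v_0,\hat a(0))+\int_0^Tg'=(v_0,\hat a(0))-g(0)$. By the definition of $g(0)$, this is at most $\Wei(0)K_0$.
\end{proof}

\begin{lemma}\label{l:mm}
{\rm(i)} There is a Reynolds flow of cost at most $\JJ(v_0)$.

{\rm(ii)} There is a Reynolds flow $(v^*,\Sigma^*)$ such that the time marginal of $\frac12\tr\Sigma^*+W(\rho^*)$ is at most $K_0\,dt$. The curve $v^*$ is weakly continuous in $L^1$, and $\|q^*(t)-q_0\|_1\to0$ as $t\to0$.
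\end{lemma}

\begin{proof}
We use the lopsided minimax theorem \cite[Chapter 6, Section 2]{AE}. It concerns a real function $f(x,y)$ on a product of convex sets that is convex and lower semicontinuous in $x$ and concave in $y$. If $f(\cdot,y_0)$ has compact sublevel sets for some $y_0$, then $\min_x\sup_yf=\sup_y\inf_xf$.

Equip $\mathcal S$ with the product of the weak topology of $L^1$ and the weak-$*$ topology of measures. Then $\ell_0$ is continuous and affine, and the cost is convex and lower semicontinuous. The sublevel sets of the cost are compact. Indeed, the cost controls $\|\Sigma\|$ and $\int_Q\ce(v)$. The inequality $\Sigma\ge\Phi(v)$ passes to limits by lower semicontinuity of the convex integrals $\int\varphi\,\Phi(v)e\cdot e$, where $e\in\R^d$ and $\varphi\ge0$ is continuous.

For (i), take $f=\CC_\wei+\ell_0$ and $y=(a,w)$. Since $\mathcal S$ contains the pairs $(z,\Phi(z))$, we have $\sup\inf f\le\JJ<\infty$. A minimizer of $\sup_yf$ is the required flow.

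For (ii), take $f=\CC_\mu-K_0\int_0^T\mu+\ell_0$ and $y=(a,w,\mu)$, where $\mu\ge1$ is a smooth weight. Lemma \ref{l:en} gives $\sup\inf f\le0$. So some Reynolds flow satisfies $\CC_\mu\le K_0\int\mu$ for all $\mu\ge1$, and by homogeneity for all smooth $\mu>0$. This is the bound on the marginal. By \eqref{e:rey}, $v^*$ is then continuous in time as a distribution, with $v^*(0)=v_0$. By weak compactness it is weakly continuous in $L^1$, and its energy is at most $K_0$ at all times.

Each summand of the energy is weakly lower semicontinuous, so each converges to its initial value as $t\to0$. Lower semicontinuity then shows that the nonnegative function $U(\rho^*)+U(\rho_0)-2U(\frac{\rho^*+\rho_0}2)$ tends to zero in $L^1$. By strict convexity $\rho^*(t)\to\rho_0$ in measure, and hence in $L^1$. Any weak $L^2$ limit point $b$ of $q^*/\sqrt{\rho^*}$ therefore satisfies $b\sqrt{\rho_0}=q_0$. It follows that
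\[
\|b\|_2^2\ge\int_\Omega\frac{|q_0|^2}{\rho_0}=\lim_{t\to0}\int_\Omega\frac{|q^*|^2}{\rho^*} .
\]
So the convergence to $b$ is strong, and $q^*(t)\to q_0$ in $L^1$.
\end{proof}

The stress in (i) may charge $\{t=0\}$, in which case the momentum jumps away from $q_0$ at once. We need to postpone this jump. The method of Section \ref{s:ex} is not available, because the continuity equation must now hold exactly. We can gain time by following $v^*$ and returning along it, but each reversal of the momentum has a cost of order one. These reversals almost cancel when we average over dyadic time scales.

\begin{lemma}[Postponing the initial impulse]\label{l:zig}
Let $m>0$. For every Reynolds flow $(v,\Sigma)$ and every $\eps>0$, there is a Reynolds flow with the same datum and cost at most $\CC_\wei(v,\Sigma)+\eps$ whose stress does not charge $\{t=0\}$.
\end{lemma}

\begin{proof}
After a boost we may assume that $\bar q_0=0$. Take $(v^*,\Sigma^*)$ from Lemma \ref{l:mm}. Fix $\tau\in(0,T)$ and an integer $J\ge2$, and put $t_j=2^{-j}\tau$. For $j=1,\dots,J$, define an element of $\mathcal S$ by
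\[
(\rho_j,q_j,\Sigma_j)(t)=\begin{cases}(\rho^*,q^*,\Sigma^*)(t),&0\le t<t_j,\\
(\rho^*,-q^*,\Sigma^*)(2t_j-t),&t_j\le t<t_{j-1},\\
(\rho,q,\Sigma)(t-t_{j-1}),&t_{j-1}\le t\le T,\end{cases}
\]
with $G_j=\nabla\rho_j$ in case (Q). The part of $\Sigma$ on $\{t=0\}$ is now located on $\{t=t_{j-1}\}$. The cost is at most $\CC_\wei(v,\Sigma)+C\tau$, with $C$ independent of $j$, $J$ and $\tau$.

System \eqref{e:rey} is reversible, and the densities match at $t_j$ and $t_{j-1}$. So this pair solves \eqref{e:rey} with the additional force
\[
-2q^*(t_j)\,\delta_{t_j}+2q_0\,\delta_{t_{j-1}}
\]
on the right-hand side of the momentum equation. The average of the $J$ pairs lies in $\mathcal S$ and obeys the same bound on the cost. Its force is $\sum_{j=0}^Jg_j\delta_{t_j}$, where
\[
g_0=\tfrac2Jq_0,\qquad g_j=\tfrac2J\big(q_0-q^*(t_j)\big)\quad(0<j<J),\qquad g_J=-\tfrac2Jq^*(t_J).
\]
Each $g_j$ has mean zero, and
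\[
\sum_{j=0}^J\|g_j\|_1\le\frac4J\|q_0\|_1+2\sup_{t\le\tau}\|q^*(t)-q_0\|_1 .
\]
Write $g_j=-\di R_j$ by Lemma \ref{l:imp}, and add $\sum_jR_j\delta_{t_j}$ to the averaged stress. The result is a Reynolds flow whose stress does not charge $\{t=0\}$. The additional cost is at most $C_*\max\wei\sum_j\|g_j\|_1$. It remains to take $J$ large and $\tau$ small.
\end{proof}

\begin{lemma}[Regularization]\label{l:reg}
Let $m>0$, and let $(v,\Sigma)$ be a Reynolds flow whose stress does not charge $\{t=0\}$. For every $\eps>0$ there is a strict Reynolds flow with the same datum and cost at most $\CC_\wei(v,\Sigma)+\eps$.
\end{lemma}

\begin{proof}
It suffices to obtain an excess cost $O(\eps)$. We discard the part of $\Sigma$ on $\{t=T\}$, which does not enter $\ell_0$.

\emph{Step 1: space.} Average the boosts of $(v,\Sigma)$ over a centred Gaussian vector $c$ with covariance $\eps I$. Since $c$ has mean zero, the datum is unchanged. By Jensen's inequality and \eqref{e:boost}, the average is a Reynolds flow, and the cost grows by at most $\frac12\Wei(0)md\eps$. The stress still does not charge $\{t=0\}$.

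At a time $t>0$, the new fields are sums of convolutions of the old ones with smooth kernels. The kernel defining the new density is positive. Denote the new flow again by $(v,\Sigma)$. Then $\Sigma=\Sigma_t\,\mu(dt)$ for a finite measure $\mu$. Locally uniformly in $t\in(0,T]$, the functions $\rho(t)$ and $\Sigma_t$ are bounded in every $C^k(\Omega)$, and $\rho$ is bounded away from zero. By the momentum equation, $q(t)$ is locally bounded in every $C^k(\Omega)$ as well.

\emph{Step 2: time.} Put
\[
\Pi=\Sigma-\kappa\Delta\rho\,I,\qquad\Phi_0(v)=\Phi(v)-\kappa\Delta\rho\,I,
\]
so that $\p_tq+\di\Pi=0$ and $\Pi\ge\Phi_0(v)$. Extend both by zero to $t\ge T$. Let $(\beta_k)$ be a smooth dyadic partition of unity on $(0,T]$. Let $\omega_k$ be an even nonnegative mollifier supported in $[-r_k,r_k]$, where the $r_k\le\eps$ will be chosen small. There is a function $\psi_k$ supported in $[-r_k,r_k]$ with
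\[
\psi_k''=\omega_k-\delta_0,\qquad|\psi_k'|\le1,\qquad|\psi_k|\le r_k .
\]
With $*$ denoting convolution in time, set $Y=\sum_k\psi_k*(\beta_k\Pi)$ and
\[
\rho'=\rho+\di\di Y,\qquad q'=q-\di\p_tY,\qquad\Pi'=\Pi+\p_t^2Y=\sum_k\omega_k*(\beta_k\Pi),
\]
with $G'=\nabla\rho'$ in case (Q). On $(0,T)\times\Omega$ we have $\p_t\rho'+\di q'=0$ and $\p_tq'+\di\Pi'=0$. Since $\Pi'$ is smooth there, so are $q'$ and $\rho'$.

As $r_k\to0$, the $k$-th term of $Y$ tends to zero in $L^\infty_tC^4_x$, and its time derivative tends to zero in $L^2_tC^1_x$. The supports of these terms form a locally finite family of compact sets away from $t=0$. Moreover, $\Phi_0$ is a smooth function of $(q,\rho,\nabla\rho,\Delta\rho)$ for $\rho>0$, and it is quadratic in $q$. We can therefore choose the $r_k$ so that $\rho'\ge\rho/2$, and so that each of the functions
\[
v'-v,\qquad W(\rho')-W(\rho),\qquad\Phi_0(v')-\Phi_0(v),\qquad\sum_k\omega_k*(\beta_k\Phi_0(v))-\Phi_0(v)
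\]
is smaller than $\eps$ in the norm $\int_0^T(1+t^{-1})\|\cdot\|_\infty\,dt$.

Since $\Pi'\ge\sum_k\omega_k*(\beta_k\Phi_0(v))$, the supremum norm of the negative part of $\Pi'-\Phi_0(v')$ has time integral less than $2\eps$. This norm is continuous on $(0,T)$. Choose a strictly larger smooth function $\lambda(t)$ with $\int_0^T\lambda<3\eps$. Then
\[
\Sigma':=\Pi'+\kappa\Delta\rho'\,I+\lambda I>\Phi(v').
\]
Let $\mu_0$ be the time marginal of $\tr\Sigma$. Laplacians have mean zero, so
\[
\int_\Omega\tr\Sigma'=\sum_k\omega_k*(\beta_k\mu_0)+\lambda d .
\]
Hence $\Sigma'\in L^1(Q)$, and $\CC_\wei(v',\Sigma')\le\CC_\wei(v,\Sigma)+O(\eps)$.

It remains to check the datum. By the equations, $v'(t)$ has a distributional limit as $t\to0$. Also $v(t)\to v_0$, because $\Sigma$ does not charge $\{t=0\}$. The two limits coincide, since $\int_0^Tt^{-1}\|v'-v\|_\infty\,dt<\infty$.
\end{proof}

The following lemma is proved in Appendix \ref{a:ci}. It is the only place where the dimension matters.

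\begin{lemma}[Convex integration]\label{l:ci}
Assume that $d\ge2$, or that $d=1$ and $\kappa=0$. For every strict Reynolds flow $(v,\Sigma)$ and every $\eps>0$, there is a weak solution with the same datum and cost at most $\CC_\wei(v,\Sigma)+\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:full}]
We know that $\JJ\le\II$ and $\JJ\le\Wei(0)K_0$. Take the flow from Lemma \ref{l:mm}(i). If $m=0$, it has $v=0$, so its cost is at least that of the zero solution, and $\II\le\JJ$. If $m>0$, apply Lemmas \ref{l:zig}, \ref{l:reg} and \ref{l:ci} in turn. They produce a weak solution with datum $v_0$ and cost at most $\JJ(v_0)+3\eps$, for any $\eps>0$.
\end{proof}

\begin{remark}
In \cite{V26}, the unrelaxed dual problem for a continuous datum is posed over all measures satisfying \eqref{e:con}, with the inner infimum taken over continuous states. For $m>0$ its value lies between our $\JJ$ and $\II$, so Theorem \ref{t:full} applies to it too. The lower bound is immediate. For the upper bound, repeat \eqref{e:wd} with $M=\cf(v)$. The matrix $M^s-\cf(v^s)\ge0$ has no off-diagonal entries in its last row, and $S_{\rho\rho}=\wei$. So one only needs positivity of $S$ with its last row and column deleted, and this holds whenever the inner infimum is finite.
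\end{remark}

\appendix

\section{Proof of Lemma \ref{l:ci}}\label{a:ci}

Write $R=\Sigma-\Phi(v)>0$ and $u=q/\rho$. In each case we construct a new strict flow $(v',\Sigma')$ with a smaller defect $R'$, and then iterate. The perturbations are smooth solutions of the linear equations with compact support in $(0,T)\times\Omega$, so they preserve the datum.

Choose $Z=[t_1,t_2]\times\Omega$, $0<t_1<t_2<T$, carrying at least $\frac78$ of $\int_Q\tr R$. On $Z$, the density and the eigenvalues of $R$ are bounded away from zero. We divide $Z$ into small boxes. On each box, a subscript $*$ denotes the value at the centre, and $0\le\varphi\le1$ is a smooth cut-off supported inside the box.

\subsection*{The case $d\ge2$}
On each box, let $\lambda\ge\frac1d\tr R_*$ be the largest eigenvalue of $R_*$. Let $e$ be a corresponding unit eigenvector, and let $n\perp e$ be a unit vector. Choose $\varphi$ so that the mean of $\varphi^2$ over the box is at least $\frac12$. Put
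\[
\psi=k^{-3}\sqrt{\lambda\rho_*/2}\;\varphi\cos\vartheta,\qquad\vartheta=k\,n\cdot(x-tu_*),\qquad p=e\,\p_n\psi-n\,\p_e\psi .
\]
Keep $\rho$ and $G$ unchanged, and set
\[
q'=q+\Delta p,\qquad\Sigma'=\Sigma+\Delta p\otimes u_*+u_*\otimes\Delta p-(\p_t+u_*\cdot\nabla)\big(\nabla p+(\nabla p)^\top\big).
\]
Since $\di p=0$, system \eqref{e:rey} is preserved. The cost is unchanged, because $\Sigma'-\Sigma$ has zero spatial mean.

The operator $\p_t+u_*\cdot\nabla$ annihilates $\vartheta$, so the last term of $\Sigma'$ is $O(1/k)$. Also, $\Delta p=\sqrt{\lambda\rho_*/2}\,\varphi\sin\vartheta\;e+O(1/k)$. Hence
\[
R'=R_*-\tfrac\lambda2\varphi^2\sin^2\vartheta\;e\otimes e+o(1),
\]
where the error is uniformly small if we first take the boxes small and then $k$ large. The main term is at least $\frac12R_*$, so $R'>0$. As $\sin^2\vartheta$ converges weakly to $\frac12$, we can also ensure that
\[
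\int_Q\tr R'\le\Big(1-\frac1{20d}\Big)\int_Q\tr R,\qquad\int_Q\frac{|q'-q|^2}\rho\le\int_Q\tr R .
\]

Iteration gives strict flows $(v_j,\Sigma_j)$ of the same cost, with $\|R_j\|_1$ decaying geometrically. Therefore $q_j/\sqrt\rho$ is a Cauchy sequence in $L^2(Q)$. It follows that $v_j\to v_\infty$ and $\Sigma_j\to\Phi(v_\infty)$ in $L^1(Q)$. So $v_\infty$ is a weak solution with the same cost as $(v,\Sigma)$.

\subsection*{The case $d=1$, $\kappa=0$}
There are no shear waves in one dimension. We use thin, fast pulses of high density instead. On each box, for a large parameter $s$, put $c=u_*+s$. Along the line
\[
(\rho_*+\sigma,\ q_*+c\sigma,\ \Sigma_*+c^2\sigma),\qquad\sigma>-\rho_*,
\]
the defect equals
\[
r(\sigma)=R_*+s^2\frac{\rho_*\sigma}{\rho_*+\sigma}+P(\rho_*)-P(\rho_*+\sigma).
\]
This function is concave and tends to $-\infty$ at both ends. So there are $\sigma_-<0<\sigma_+$ with $r(\sigma_\pm)=R_*/4$, and $r\ge R_*/4$ between them. As $s\to\infty$, uniformly with respect to the centre of the box in $Z$,
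\be\label{e:asy}
s^2\sigma_-\to-\tfrac34R_*,\qquad\sigma_+\to\infty,\qquad P(\rho_*+\sigma_+)=O(s^2),\qquad U'(\rho_*+\sigma_+)=o(s^2).
\ee
The first three relations are read off from the formula for $r$. The fourth follows from the second and the third, since $U''/P'=1/\rho$ implies $U'=o(P)$ at infinity.

Let $\sigma$ now be a periodic step function of mean zero with the two values $\sigma_\pm$. The value $\sigma_+$ is taken on a fraction at most $|\sigma_-|/\sigma_+$ of the period, and the mean of $|\sigma|$ is at most $2|\sigma_-|$. By \eqref{e:asy}, the mean of $c^2|\sigma|$ is at most $\frac32R_*+o(1)$, while the means of
\[
|\sigma|,\qquad|c\sigma|,\qquad|P(\rho_*+\sigma)-P(\rho_*)|,\qquad|U(\rho_*+\sigma)-U(\rho_*)|
\]
tend to zero. For the last two, the value $\sigma_+$ contributes $O(1/\sigma_+)$ and $O(s^{-2})\,U'(\rho_*+\sigma_+)$, respectively.

Take a smooth periodic function $g$ such that $g''$ is a mollification of $\sigma$. Put $\psi=k^{-2}\varphi\,g(k(x-ct))$ and
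\[
\rho'=\rho+\p_x^2\psi,\qquad q'=q-\p_t\p_x\psi,\qquad\Sigma'=\Sigma+\p_t^2\psi .
\]
System \eqref{e:rey} is preserved. The perturbation equals $\varphi g''\,(1,c,c^2)+O(1/k)$, with $\varphi g''\in[\sigma_-,\sigma_+]$. Moreover, $\la\wei,\Sigma'-\Sigma\ra=\la\wei'',\psi\ra=O(k^{-2})$.

Fix $\delta\in(0,\frac12)$. Choose first $s$ large, then the boxes small, then $\varphi$ close to $1$ and $g''$ close to $\sigma$ in $L^1$, and finally $k$ large. We obtain a strict flow such that
\[
\int_QR'\le\frac12\int_QR,\qquad\|\Sigma'-\Sigma\|_1\le2\int_QR,\qquad\rho'\ge(1-\delta)\rho .
\]
In addition, the cost changes by at most $\delta$, and each of $\rho$, $q$, $P(\rho)$, $U(\rho)$ changes by at most $\delta$ in $L^1(Q)$.

Iterate with numbers $\delta_j$ such that $\sum_j\delta_j<\eps$. The sequences $\rho_j$, $q_j$, $\Sigma_j$, $P(\rho_j)$ and $U(\rho_j)$ have summable increments in $L^1(Q)$, so they converge in $L^1$ and a.e. The limit density is at least $\rho\prod_j(1-\delta_j)>0$, and $R_j\to0$ in $L^1$. Hence $\Sigma_\infty=\Phi(v_\infty)$ a.e. Thus $v_\infty$ is a weak solution of cost at most $\CC_\wei(v,\Sigma)+\eps$. \qed

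\section{Some open problems}\label{a:op}

\begin{openproblem}
Is the unrelaxed value $\JJ$ attained for every finite-energy datum of positive mass, in a natural completion of the class of test pairs? The bound on $\theta$ in Lemma \ref{l:bd} uses the last row of \eqref{e:mat}, and it is not available for that problem.
\end{openproblem}

\begin{openproblem}
Does $\II=\JJ$ hold for quantum fluids when $d=1$? Lemmas \ref{l:en}--\ref{l:reg} apply in this case, but neither construction of Appendix \ref{a:ci} does. The same question remains for the augmented system (K), if solutions with $\xi\ne\rho^\nu$ are admitted.
\end{openproblem}

\end{document}
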